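\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\Lone}{\bfL\langle 1\rangle}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\strg}{\cals^{\operatorname{geo},s}}
\newcommand{\pt}{\bullet}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\makeatletter\let\c@equation=\c@theorem\makeatother
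\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Structure sets of torus bundles over lens spaces]{A short computation of the structure set of certain torus bundles over lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Davis and L\"uck, which compute and detect the topological simple structure set of a flat torus bundle $M$ over a lens space $S^l/(\Z/p)$. Here $p$ is an odd prime and the monodromy fixes no nonzero vector. The proof rests on one exact sequence, which compares $M$ with lens spaces of the same dimension as $M$. It needs neither topological $K$-theory nor the computation of the $L$-groups of $\pi_1(M)$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{The torus bundles}

The following data are fixed once and for all.

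\begin{itemize}
\item $G=\Z/p$ is a group of odd prime order with generator $g$, and $\zeta=e^{2\pi i/p}$;
\item $G$ acts linearly on $\Z^n$, $n>0$, and freely on $\Z^n-\{0\}$. Then $n=k(p-1)$ for an integer $k$, see Lemma~\ref{lem:group};
\item $G$ acts freely, not necessarily linearly, on $S^l$, where $l\ge 3$ is odd;
\item $M=T^n\times_G S^l$, where $T^n=\R^n/\Z^n$. This is a closed oriented manifold with fundamental group $\Gamma=\Z^n\rtimes G$;
\item $m=n+l=2d-1\ge 5$ is the dimension of $M$;
\item $r_i=\rk\,(\Lambda^i\Z^n)^G=\rk\,\bigl(\Lambda^i(\Z[\zeta]^k)\bigr)^G$.
\end{itemize}

Manifolds are topological, and $\strg(M)$ is the simple structure set of $M$. We reprove the two main results of Davis and L\"uck~\cite{DL21}.

\subsection{The structure set of $M$}

The first is proved in Section~\ref{sec:M}.

\begin{theorem}[Computation of the structure set]\label{the:main}
There is an isomorphism of abelian groups
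\[
\strg(M)\cong \Z^{p^k(p-1)/2}\oplus\bigoplus_{i=0}^{n-1}L_{n-i}(\Z)^{r_i}.
\]
\end{theorem}

\subsection{Recognizing homeomorphisms}

The second is proved in Section~\ref{sec:detection}.

\begin{theorem}[Detection of the structure set]\label{the:detection}
A simple homotopy equivalence $h\colon N\to M$ of closed manifolds is homotopic to a homeomorphism precisely when both of the following hold.
\begin{enumerate}
\item Let $\overline h\colon\overline N\to T^n\times S^l$ be the $p$-fold cover of $h$. For each nonempty subset $J\subset\{1,\dots,n\}$, the normal map $\overline h^{-1}(T^J\times\pt)\to T^J\times\pt$ given by transversality has surgery obstruction zero in $L_{|J|}(\Z)$.
\item For a subgroup $P\subset\Gamma$ of order $p$, let $P'$ be its image under the abelianization $\pr\colon\Gamma\to\Gamma_{\ab}$, and let $M_P$ and $N_P$ be the covers belonging to $\pr^{-1}(P')$. Then $\rho(N_P\to BP')=\rho(M_P\to BP')$ for each such $P$.
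\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}

The main difficulty in both theorems is to exclude $p$-torsion. In~\cite{DL21} this is done with topological $K$-theory. That proof uses the Land--Nikolaus comparison of $L$- and $KO$-spectra, the Baum--Connes Conjecture for $\Gamma$, the $K$- and $KO$-computations of~\cite{DL13}, the Atiyah--Segal Completion Theorem and an equivariant universal coefficient theorem. It determines $L_*(\Z\Gamma)$, then the periodic structure set of $M$, and finally the geometric one. Wang~\cite{Wang} extends the computation to arbitrary $G$-lattices along the same route.

None of these steps occurs below. As in~\cite{DL21} we map $M$ to $B\Gamma$, but we use \emph{connective} structure groups. In the relevant degree the connective structure group of $B\Gamma$ is the sum of $p^k$ copies of the structure set of the standard lens space $L^m$ of dimension $m=\dim M$. This leads to an exact sequence
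\[
0\to H_n(T^n;\Lone)_G\to\strg(M)\to\strg(L^m)^{p^k}
\]
whose last map has finite cokernel. Since $\strg(L^m)$ is free abelian of rank $(p-1)/2$, Theorem~\ref{the:main} can be read off.

Several ingredients are known. Lemma~\ref{lem:Tate} and its proof are from~\cite[Lemma~1.10]{DL13}. The freeness of $\strg(L^m)$ goes back to Wall~\cite[Chapter~14E]{Wall}. Our counting proof uses his calculation of $\rho$-invariants of circle bundles~\cite[Chapter~14C]{Wall}, in the spirit of Macko and Wegner~\cite{MW}. The periodic form of Theorem~\ref{the:BGamma} is in~\cite{LR} and~\cite{DL21}. Lemma~\ref{lem:splitting} and the use of $\Gamma_{\ab}$ follow~\cite{DL21}.

We prove all of these, and quote only the general results stated in Section~\ref{sec:surgery}. Two of them, the $G$-signature theorem and the additivity of the $\rho$-invariant, enter already in our proof of Theorem~\ref{the:main}, whereas~\cite{DL21} needs them only for Theorem~\ref{the:detection}.

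Sections~\ref{sec:group} and~\ref{sec:surgery} are preliminary. Sections~\ref{sec:BG}, \ref{sec:BGamma} and~\ref{sec:M} treat $BG$, $B\Gamma$ and $M$ in turn, and Section~\ref{sec:detection} deals with the invariants.

\section{Preliminaries about the group $\Gamma$}\label{sec:group}

Let $I\subset\Z G$ be the augmentation ideal. Let $\calp$ be a set of representatives for the conjugacy classes of nontrivial finite subgroups of $\Gamma$. Each $P\in\calp$ projects isomorphically to $G$. The next lemma is standard, compare~\cite[Lemma~1.9]{DL13}.

\begin{lemma}\label{lem:group}\
\begin{enumerate}
\item $\Z^n\otimes\Z_{(p)}\cong I^k\otimes\Z_{(p)}$ as $G$-modules, where $n=k(p-1)$;
\item $|\calp|=p^k$ and $\Gamma_{\ab}\cong(\Z/p)^{k+1}$. The images $P'\subset\Gamma_{\ab}$ of the groups $P\in\calp$ are distinct subgroups of order $p$;
\item With the affine action, $\R^n$ is a classifying space for proper $\Gamma$-actions. It is obtained from $\Sigma=\coprod_{P\in\calp}\Gamma/P$ by attaching free cells of dimension $\le n$;
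\item Every infinite virtually cyclic subgroup of $\Gamma$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The norm element of $\Z G$ sends $\Z^n$ to fixed vectors, hence to zero. So $\Z^n$ is a torsionfree module over $\Z[\zeta]\cong I$. It becomes free over the discrete valuation ring $\Z_{(p)}[\zeta]$.

(ii) We have $\Gamma_{\ab}=C\times G$ with $C=\Z^n/(g-1)\Z^n\cong(\Z/p)^k$. Every element $ug$ with $u\in\Z^n$ has order $p$, and a nontrivial finite subgroup contains exactly one such element. The elements $ug$ and $u'g$ are conjugate if and only if $u$ and $u'$ agree in $C$.

(iii) The action is proper. As $g-1$ is invertible on $\R^n$, each nontrivial finite subgroup fixes exactly one point. Now choose an invariant triangulation.

(iv) Such a subgroup meets $\Z^n$ in a copy of $\Z$. An element of it outside $\Z^n$ would act on this copy with odd order, and so would fix a nonzero vector.
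\end{proof}

\begin{lemma}\label{lem:Tate}
The Tate cohomology $\widehat H^i(G;\Lambda^j\Z^n)$ vanishes if $i+j$ is odd.
\end{lemma}

\begin{proof}
Localizing at $p$ does not change Tate cohomology, so we may replace $\Z^n$ by $I^k$. For $0<a<p$, contraction with the augmentation gives an exact sequence
\[
0\to\Lambda^aI\to\Lambda^a(\Z G)\to\Lambda^{a-1}I\to0.
\]
The middle term is $\Z G$-free, because $G$ permutes its $a$-element subsets freely. Hence $\widehat H^i(G;\Lambda^aI\otimes B)\cong\widehat H^{i-1}(G;\Lambda^{a-1}I\otimes B)$ for every $G$-lattice $B$. The module $\Lambda^j(I^k)$ is the sum of the modules $\Lambda^{a_1}I\otimes\dots\otimes\Lambda^{a_k}I$ with $0\le a_s<p$ and $\sum a_s=j$. Each of them contributes $\widehat H^{i-j}(G;\Z)$, which is zero for odd $i-j$.
\end{proof}

\section{Preliminaries about surgery theory}\label{sec:surgery}

Undecorated $L$-groups are the simple ones.

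\subsection{Structure groups}

Let $\bfL$ be the periodic quadratic $L$-spectrum of $\Z$. Its homotopy groups $L_j(\Z)$ are $\Z,0,\Z/2,0$ for $j\equiv0,1,2,3\pmod 4$. Its cover $\Lone$ retains those with $j\ge1$. We write $\calh_*$ and $\calh^*$ for homology and cohomology with coefficients in $\Lone$.

For a connected space $X$ with fundamental group $\pi$, let $\cals_j(X)$ be the $j$-th homotopy group of the cofiber of the assembly map $X_+\wedge\Lone\to\bfL^s(\Z\pi)$. So there is a natural exact sequence
\begin{equation}\label{eq:surgery}
\cdots\to\calh_j(X)\xrightarrow{A}L_j(\Z\pi)\xrightarrow{\xi}\cals_j(X)\xrightarrow{\eta}\calh_{j-1}(X)\xrightarrow{A}\cdots.
\end{equation}
For a closed oriented $m$-manifold $X$ this is the geometric surgery sequence~\cite[Theorem~18.5]{Ran}. In particular $\strg(X)=\cals_{m+1}(X)$, and Poincar\'e duality identifies the group of normal invariants $\caln(X)=\calh^0(X)$ with $\calh_m(X)$.

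If $X\subset Y$ induces an isomorphism on $\pi_1$, the assembly map of $X$ factors through that of $Y$. Taking cofibers gives an exact sequence
\begin{equation}\label{eq:pair}
\cals_{j+1}(Y)\to\calh_j(Y,X)\xrightarrow{\iota}\cals_j(X)\to\cals_j(Y)\to\calh_{j-1}(Y,X),
\end{equation}
in which $\eta\circ\iota$ is, up to sign, the boundary map of the pair.

We also use Sullivan's description of $\caln(\C P^{d-1})$, see~\cite[Section~3.1]{MW}. Put $c=\lfloor(d-1)/2\rfloor$. For any integers $s_1,\dots,s_c$ there is a degree one normal map $\phi\colon X\to\C P^{d-1}$, transverse to the standard subspaces, with
\begin{equation}\label{eq:Sullivan}
\sign\phi^{-1}(\C P^{2i})=1+8s_i\qquad(1\le i\le c).
\end{equation}

\subsection{The $\rho$-invariant}\label{subsec:rho}

Let $F$ be a finite group and $X$ a closed oriented $m$-manifold over $BF$. Some multiple $qX$ with $q\geq 1$ bounds a manifold $W$ over $BF$. Let $\widetilde W$ be its $F$-cover. The $\rho$-invariant of $X$ is $1/q$ times the $F$-signature of $\widetilde W$, modulo the regular representation. We identify it with its character
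\[
\rho(X)\colon F-\{1\}\to\C,\qquad\gamma\mapsto\tfrac1q\sign(\gamma,\widetilde W).
\]
Along a bordism over $BF$ it changes by the $F$-signature of the bordism. For a simple homotopy equivalence $h\colon X'\to X$ put $\rho'(h)=\rho(X')-\rho(X)$. For $y\in L_{m+1}(\Z\pi)$ it follows that $\rho'(\xi(y))$ is the multisignature of the image of $y$ in $L_{m+1}(\Z F)$. By Crowley and Macko~\cite{CM}, $\rho'$ is a homomorphism on $\strg(X)$.

We need one case of the $G$-signature theorem, see~\cite[Theorem~6.12]{AS} and, for topological manifolds,~\cite[Chapter~14B]{Wall}. Let $G$ act on a closed oriented $2d$-manifold $Z$. Suppose that a neighborhood of the fixed set $X$ is a complex line bundle over $X$ with first Chern class $x$, on which $g$ acts by $\zeta$. Then
\begin{equation}\label{eq:Gsign}
\sign(g,Z)=\Bigl\langle\frac{\zeta e^{2x}+1}{\zeta e^{2x}-1}\,\call(X),[X]\Bigr\rangle,
\end{equation}
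where $\call$ is the Hirzebruch class.

\subsection{$K$- and $L$-groups}\label{subsec:KL}

By Bak and Wall, $L_j(\Z G)=0$ for odd $j$, and $L_{2d}(\Z G)=L_{2d}(\Z)\oplus\wL_{2d}(\Z G)$ with $\wL_{2d}(\Z G)\cong\Z^{(p-1)/2}$. An element of $\wL_{2d}(\Z G)$ is determined by its multisignature on $G-\{1\}$. See~\cite[Corollary~2.4.3]{Wall76} and~\cite[Theorem~13A.4]{Wall}.

The periodic assembly map $H_*(T^n;\bfL)\to L_*(\Z[\Z^n])$ is bijective~\cite{Sh}.

Let $\Wh_i(\pi)$ denote $\Wh(\pi)$, $\widetilde K_0(\Z\pi)$ or $K_i(\Z\pi)$, according as $i=1$, $i=0$ or $i<0$. We have $\Wh_i(G)=0$ for $i<0$ by~\cite{Car}. The decorated $L$-groups, starting with $L^{\langle2\rangle}=L^s$ and with colimit $L^{\langle-\infty\rangle}$, are related by the natural Rothenberg sequences~\cite{Ran2}
\begin{equation}\label{eq:Roth}
\cdots\to L_j^{\langle i+1\rangle}(\Z\pi)\to L_j^{\langle i\rangle}(\Z\pi)\to\widehat H^j(\Z/2;\Wh_i(\pi))\to\cdots\qquad(i\le1).
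\end{equation}

Finally, let $\bfE$ be $\bfK$ or $\bfL^{\langle-\infty\rangle}$, and let $H^\pi_*(-;\bfE)$ be the equivariant homology theory of~\cite{DL98}. In it $E\pi\to\pt$ induces the classical assembly map of $B\pi$, see also~\cite[Appendix~B]{CDK}. The Farrell--Jones Conjecture says that the classifying space for the family of virtually cyclic subgroups maps to $\pt$ by an $H^\pi_*(-;\bfE)$-isomorphism. It holds for virtually abelian groups~\cite{BFL}. If all infinite virtually cyclic subgroups are cyclic, the transitivity principle~\cite[Theorem~65]{LRe} allows one to use the family of finite subgroups instead. So Lemma~\ref{lem:group} gives
\begin{equation}\label{eq:FJ}
H_*^\Gamma(\R^n;\bfE)\xrightarrow{\cong}H_*^\Gamma(\pt;\bfE).
\end{equation}

\section{The structure groups of $BG$}\label{sec:BG}

Regard $S^m$ as the circle bundle of the hyperplane bundle over $\C P^{d-1}$. Let $g$ act by $\zeta$ and put $L^m=S^m/G$.

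\begin{theorem}[The structure groups of $BG$]\label{the:BG}\
\begin{enumerate}
\item $\cals_{m+2}(BG)=0$, and $\xi$ embeds $\wL_{m+1}(\Z G)$ in $\cals_{m+1}(BG)$ with index a power of $p$;
\item $\cals_{m+1}(BG)\cong\strg(L^m)\cong\Z^{(p-1)/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the Atiyah--Hirzebruch spectral sequence, $\calh_m(BG)$ is a finite $p$-group and $\calh_{m+1}(BG)=\calh_{m+1}(\pt)$. The latter group assembles isomorphically to the summand $L_{m+1}(\Z)$ of $L_{m+1}(\Z G)$. As $L_{m+2}(\Z G)=0$, the claim follows from~\eqref{eq:surgery}.

(ii) The pair $(BG,L^m)$ has no cells of dimension $\le m$, so $\calh_j(BG,L^m)=0$ for $j\le m+1$. Now~\eqref{eq:pair} gives the first isomorphism. By (i) it remains to see that $\strg(L^m)$ is torsionfree.

Characters of $G$ take values in $\Z[\zeta]$, so there is a well-defined map of sets
\[
\overline\rho\colon\caln(L^m)\to\Q(\zeta)/\Z[\zeta],\qquad[Y\to L^m]\mapsto\rho(Y)(g)-\rho(L^m)(g).
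\]
It suffices to show that $\overline\rho$ is injective. Indeed, an element $h\in\strg(L^m)$ of finite order has $\rho'(h)=0$. It then has $\eta(h)=0$ and lies in the torsionfree group $\im\xi\cong\wL_{m+1}(\Z G)$.

For $j\ge1$ the group $H^j(L^m;L_j(\Z))$ is $\Z/p$ if $j=4,8,\dots,4c$, and is zero otherwise. Hence $|\caln(L^m)|\le p^c$, and we only have to exhibit $p^c$ values of $\overline\rho$.

Take $\phi\colon X\to\C P^{d-1}$ as in~\eqref{eq:Sullivan}. Let $\lambda$ be the pullback of the hyperplane bundle, and $x=c_1(\lambda)$. Pulling back $\phi$ along $L^m\to\C P^{d-1}$ gives a normal map $Y=S(\lambda)/G\to L^m$. With $t=\tanh x$ and $f=(\zeta+1)/(\zeta-1)$ we have
\[
\frac{\zeta e^{2x}+1}{\zeta e^{2x}-1}=\frac{f+t}{1+ft}=\sum_{j\ge1}Q_j\,t^{j-1},
\]
where $Q_1=f$ and $Q_j=(1-f^2)(-f)^{j-2}$ for $j\ge2$. Choose $W$ over $BG$ with boundary $qY$, cap off $\widetilde W$ by $q$ copies of the disk bundle $D(\lambda)$, and apply~\eqref{eq:Gsign}. By Novikov additivity, and since $\sign(g,D(\lambda))\in\Z[\zeta]$, we get
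\[
\rho(Y)(g)\equiv-\sum_{j=1}^dQ_j\,\bigl\langle t^{j-1}\call(X),[X]\bigr\rangle
=-\sum_{j=1}^dQ_j\sign\phi^{-1}(\C P^{d-j})\pmod{\Z[\zeta]}.
\]
The equality is the signature theorem, as $\phi^{-1}(\C P^{d-j})$ is dual to $x^{j-1}$ and has normal bundle $\lambda^{\oplus(j-1)}$. Subtracting the same formula for the identity map gives
\[
\overline\rho(Y\to L^m)=-8\sum_{i=1}^cs_iQ_{d-2i}.
\]

Let $v$ be the valuation of $\Q(\zeta)$ with $v(\zeta-1)=1$. Since $p$ is odd, $v(f)=-1$, and hence $v(Q_j)=-j$. Suppose that two tuples in $\{0,\dots,p-1\}^c$ first differ in position $i$. Then the difference of the corresponding sums has valuation $-(d-2i)<0$, so it does not lie in $\Z[\zeta]$. These $p^c$ tuples therefore give distinct values of $\overline\rho$.
\end{proof}

\section{The structure groups of $B\Gamma$}\label{sec:BGamma}

\begin{theorem}[The structure groups of $B\Gamma$]\label{the:BGamma}
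For $j>n$ the inclusions $P\to\Gamma$ induce an isomorphism
\[
\bigoplus_{P\in\calp}\cals_j(BP)\xrightarrow{\cong}\cals_j(B\Gamma).
\]
\end{theorem}

\begin{proof}
Let $\bfE$ be $\bfK$ or $\bfL^{\langle-\infty\rangle}$. The $\Gamma$-homology theory $Y\mapsto H^\Gamma_*(E\Gamma\times Y\to Y;\bfE)$ vanishes on free orbits. It therefore sends the inclusion $\Sigma\subset\R^n$ of Lemma~\ref{lem:group}~(iii) to an isomorphism. By induction from $P$ to $\Gamma$ and~\eqref{eq:FJ}, this isomorphism reads
\[
\bigoplus_{P\in\calp}H_*^P(EP\to\pt;\bfE)\xrightarrow{\cong}H_*^\Gamma(E\Gamma\to\pt;\bfE).
\]

For $\bfE=\bfK$ it says that $\bigoplus_P\Wh_i(P)\to\Wh_i(\Gamma)$ is bijective. This map respects the involutions, and both sides vanish for $i<0$.

Write $\overline\cals{}^{\langle i\rangle}_*(B\pi)$ for the homotopy groups of the cofiber of the periodic assembly map $B\pi_+\wedge\bfL\to\bfL^{\langle i\rangle}(\Z\pi)$. The case $\bfE=\bfL^{\langle-\infty\rangle}$ says that
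\[
\bigoplus_{P\in\calp}\overline\cals{}^{\langle i\rangle}_*(BP)\to\overline\cals{}^{\langle i\rangle}_*(B\Gamma)
\]
is bijective for $i=-\infty$. The source of the assembly map does not depend on $i$, so~\eqref{eq:Roth} also holds with $\overline\cals$ in place of $L$. The vanishing of the negative Whitehead groups gives bijectivity for $i=0$. The Five Lemma then gives it for $i=1$ and $i=2$.

The connective and the periodic simple structure spectrum of a space $X$ are related by a map with fiber $X_+\wedge\bfL/\Lone$. By the case $i=2$, the relative groups of $\bigoplus_P\cals_*(BP)\to\cals_*(B\Gamma)$ are therefore
\[
H_*\Bigl(B\Gamma,\coprod_PBP;\bfL/\Lone\Bigr)\cong H_*\bigl(\R^n/\Gamma,\Sigma/\Gamma;\bfL/\Lone\bigr).
\]
Here the first pair is the Borel construction on $(\R^n,\Sigma)$, and the isomorphism holds because the action is free outside $\Sigma$. These groups vanish in degrees $>n$, since $\R^n/\Gamma$ has dimension $n$ and $\bfL/\Lone$ has no homotopy in positive degrees.
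\end{proof}

\section{The structure set of $M$}\label{sec:M}

Using a mapping cylinder, we arrange that $S^l\subset EG$. Then $M\subset T^n\times_GEG=B\Gamma$.

\begin{lemma}\label{lem:homology}\
\begin{enumerate}
\item $\calh_{m+1}(B\Gamma,M)\cong\calh_n(T^n)_G\cong\bigoplus_{i=0}^{n-1}L_{n-i}(\Z)^{r_i}$;
\item The boundary map $\calh_{m+1}(B\Gamma,M)\to\calh_m(M)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V_b=\calh_b(T^n)$. Its Atiyah--Hirzebruch filtration is $G$-invariant. Since $T^n$ is stably a wedge of spheres, the filtration splits over $\Z$ and has quotients $\Lambda^i\Z^n\otimes L_{b-i}(\Z)$ for $0\le i<b$. Such a quotient is $\Lambda^i\Z^n$ if $4$ divides $b-i$, and is killed by $2$ otherwise. So $V_b$ has no $p$-torsion, and Lemma~\ref{lem:Tate} gives $\widehat H^a(G;V_b)=0$ for odd $a+b$. This has two consequences.
\begin{itemize}
\item[(a)] $H_a(G;V_b)=\widehat H^{-a-1}(G;V_b)$ vanishes if $a>0$ and $a+b$ is even.
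\item[(b)] $(V_n)_G$ has no $p$-torsion. Indeed, the norm map $(V_n)_G\to V_n$ has kernel $\widehat H^{-1}(G;V_n)$, which is zero as $n$ is even.
\end{itemize}

(i) The free $\Z G$-complex $C_*(EG,S^l)$ has homology $\Z$, concentrated in degree $l+1$. So it is chain homotopy equivalent to a shifted free resolution of $\Z$, and the Leray--Serre spectral sequence of $(B\Gamma,M)\to(BG,S^l/G)$ has the form
\[
E^2_{l+1+a,b}=H_a(G;V_b)\Longrightarrow\calh_{l+1+a+b}(B\Gamma,M).
\]
By (a), the only term of total degree $m+1$ is $(V_n)_G$. It lies in the leftmost column, so no differential leaves it. The differentials that enter it come from groups killed by $p$, and vanish by (b). This proves the first isomorphism.

Both sides of the second are finitely generated and have no $p$-torsion. We may thus compare them after inverting $p$. Then averaging splits the filtration of $V_n$ equivariantly, and $(\Lambda^i\Z^n)_G[1/p]\cong\Z[1/p]^{r_i}$.

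(ii) Apply (a) to the spectral sequence $H_a(G;V_b)\Rightarrow\calh_{a+b}(B\Gamma)$. As $m+1$ is even, it shows that $\calh_{m+1}(T^n)\to\calh_{m+1}(B\Gamma)$ is onto. This map factors through $\calh_{m+1}(M)$.
\end{proof}

Let $\nu$ be the composite
\[
\nu\colon\bigoplus_{P\in\calp}\wL_{m+1}(\Z P)\to L_{m+1}(\Z\Gamma)\xrightarrow{\xi}\strg(M).
\]

\begin{theorem}[Comparing $M$ with lens spaces]\label{the:sequence}
There is an exact sequence
\[
0\to\calh_n(T^n)_G\xrightarrow{\iota}\strg(M)\xrightarrow{\psi}\bigoplus_{P\in\calp}\strg(L^m),
\]
and the index of the image of $\psi\circ\nu$ is a power of $p$.
\end{theorem}

\begin{proof}
Consider~\eqref{eq:pair} for $M\subset B\Gamma$:
\[
\cals_{m+2}(B\Gamma)\to\calh_{m+1}(B\Gamma,M)\xrightarrow{\iota}\strg(M)\xrightarrow{\psi}\cals_{m+1}(B\Gamma).
\]
By Theorems~\ref{the:BG} and~\ref{the:BGamma}, the first term is zero and the last is $\bigoplus_P\strg(L^m)$. Lemma~\ref{lem:homology}~(i) identifies the second. By naturality, $\psi\circ\nu$ is the direct sum of the embeddings of Theorem~\ref{the:BG}~(i).
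\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The image of $\psi$ has finite index in $\Z^{p^k(p-1)/2}$, so it is free of the same rank. Hence $\strg(M)\cong\Z^{p^k(p-1)/2}\oplus\calh_n(T^n)_G$. Now use Lemma~\ref{lem:homology}~(i).
\end{proof}

\section{Splitting invariants and $\rho$-invariants}\label{sec:detection}

\begin{lemma}\label{lem:splitting}
If $h\in\strg(M)$ satisfies condition~(i) of Theorem~\ref{the:detection}, then $\eta(h)$ is killed by a power of $p$.
\end{lemma}

\begin{proof}
Pulling back along the cover $T^n\times S^l\to M$ and then transferring is multiplication by $p$ in ordinary cohomology. By the Atiyah--Hirzebruch spectral sequence it is an automorphism of $\calh^0(M)[1/p]$. So it is enough to show that the pullback $z=\eta(\overline h)\in\calh^0(T^n\times S^l)$ is zero.

The stable splitting of the torus gives $\calh^0(T^n)=\bigoplus_{J\ne\emptyset}L_{|J|}(\Z)$, where the $J$-th summand is pulled back along the projection and collapse $T^n\to T^J\to S^{|J|}$. Suppose that $z$ is nonzero on $T^n\times\pt$, and choose a minimal $J$ whose component $z_J$ is nonzero. The restriction of $z$ to $T^J\times\pt$ is then the pullback of $z_J$ under the degree one map $T^J\to S^{|J|}$. Its surgery obstruction in $L_{|J|}(\Z)$ is $z_J$, contrary to condition~(i).

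Thus $z$ vanishes on $T^n\times\pt$, and so it comes from $\calh^0(T^n\times(D^l,S^{l-1}))$. Its Poincar\'e dual comes from a class in $\calh_m(T^n\times D^l)$. This group equals $H_m(T^n;\bfL)$ because $m>n$, and so it assembles injectively to $L_m(\Z[\Z^n])$. But $z$ is the normal invariant of a simple homotopy equivalence and assembles to zero. Hence $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:detection}]
Both conditions depend only on the class of $h$ in $\strg(M)$, and they hold for the identity. So they are necessary.

Assume that they hold for $h$. By Theorem~\ref{the:sequence} and Lemma~\ref{lem:splitting}, for large $a$ we have
\[
p^ah=\iota(w)+\nu(y)\qquad\text{and}\qquad\eta(p^ah)=0
\]
with some $w$ and $y=(y_P)_{P\in\calp}$. The map $\eta\circ\nu$ is zero, and $\eta\circ\iota$ is injective by Lemma~\ref{lem:homology}~(ii). Hence $w=0$.

Form $\rho'$ with respect to $M\to B\Gamma_{\ab}$. The $P'$-cover of $M_P$ is the $\Gamma_{\ab}$-cover of $M$ with the restricted action, and likewise for $N$. So condition~(ii) says that $\rho'(h)$ vanishes on $P'-\{1\}$ for each $P$. By additivity the same holds for $\rho'(p^ah)=\rho'(\nu(y))$.

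By Subsection~\ref{subsec:rho}, $\rho'(\nu(y))$ is the sum over $P\in\calp$ of the multisignatures of the $y_P$, induced from $P\cong P'$ to $\Gamma_{\ab}$. Since $\Gamma_{\ab}$ is abelian, a character induced from $P'$ vanishes outside $P'$ and is $p^k$ times the original character on $P'$. The groups $P'$ meet pairwise trivially by Lemma~\ref{lem:group}~(ii). Therefore the multisignature of each $y_P$ vanishes on $P-\{1\}$, and $y=0$ by Subsection~\ref{subsec:KL}.

We conclude that $p^ah=0$. By Theorem~\ref{the:main} the group $\strg(M)$ has no $p$-torsion, so $h=0$.
\end{proof}

\end{document}
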